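\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\g}{\mathfrak g}
\newcommand{\lk}{\mathfrak k}
\newcommand{\Pg}{\mathcal P_{\g}}
\newcommand{\dP}{d_{\mathcal P}}
\newcommand{\Ld}{\mathcal L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Lel}[1]{\mathsf{#1}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
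\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
  \LARGE\bfseries Curves of orbits and multi-moment maps
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We give a short proof of the theorem of Madsen and Swann that a
  connected Lie group $G$ preserving a closed $r$-form has a
  multi-moment map when its Lie algebra Betti numbers $b_{r-1}$ and
  $b_r$ vanish. The proof consists of pulling the form back to
  $\bR\times G$ and using that it is closed. The map is unique subject
  to a normalisation that is implicit in the original argument.
  Without this normalisation the uniqueness assertion of Madsen and
  Swann is false in every degree $r\geqslant4$. We give counterexamples
  and determine all the multi-moment maps. We also give a short proof
  of the structure theorem for $(3,4)$-trivial Lie algebras.
\end{abstract}

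{\small\tableofcontents}

\section{Introduction}

A moment map encodes a Hamiltonian group action in one equivariant map
to a finite-dimensional vector space. Madsen and Swann found a
counterpart for closed three-forms \cite{MS-three} and then for closed
forms of any degree $r$ \cite{MS}, and applied these multi-moment maps
to geometries of special holonomy. Their basic result,
\cite[Theorem~3.14]{MS}, asks nothing of the manifold. It states that a
connected symmetry group with $b_{r-1}(\g)=0=b_r(\g)$ has a unique
multi-moment map, and that $b_{r-1}(\g)=0$ is enough for uniqueness.

The original proof rests on an extension of Cartan's formula to
multi-vectors, which is established by direct computation and then
applied in two degrees. Ryvkin and Wurzbacher \cite{RW} recovered the
existence statement from an obstruction theory in the double complex
$\Lambda^*\g^*\otimes\Omega^*(M)$, a theory developed independently by
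Fr\'egier, Laurent-Gengoux and Zambon \cite{FLZ}. There the
multi-vector formula is used to show that a certain cochain is closed.
The same formula underlies the work of Herman \cite{Herman} and of
Mammadova and Ryvkin \cite{MR-weak} on weak moment maps.

The aim of this note is to give a proof that needs neither the
multi-vector formula nor the double complex. A curve in $M$ gives a
curve of orbits, that is, a map $\bR\times G\to M$. The pull-back of
the closed form under this map has just two components, and the
relation between their derivatives is the multi-moment map equation.
Pulling back along the action is not a new idea. Orbit maps are used
in this way in symplectic geometry, see Guillemin and Sternberg
\cite{GS}. Closest to our argument is the description of the above
cochain as a pull-back to $G\times M$, due to Callies, Fr\'egier,
Rogers and Zambon \cite[\S6]{CFRZ} and developed by Miti and Ryvkin
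\cite{Miti-R}. Our point is that this idea, restricted to a curve,
proves the theorem with no further machinery.

The uniqueness statement cannot be proved as it stands, because it is
false. The argument in \cite{MS} shows that a certain linear equation
$\dP\nu=\Psi$ has exactly one solution and that this solution is a
multi-moment map. It does not show that every multi-moment map solves
the equation. Uniqueness is known to be governed by the invariant
elements of the target space \cite{Herman,MR-weak}, and we will see
that the vanishing of $b_{r-1}$ and $b_r$ does not exclude these. We
therefore prove the existence statement in full, the uniqueness that
the original argument establishes, and a necessary and sufficient
condition for uniqueness in the unrestricted sense.

Section~\ref{sec:maps} contains the definitions, the theorem and its
proof. In Section~\ref{sec:examples} we give the counterexamples, one
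of which is a five-dimensional group with $b_3=0=b_4$. Finally,
Section~\ref{sec:algebras} treats the description of algebras with
$b_3=0=b_4$ given in \cite[Theorem~5.3]{MS}, replacing the
Hochschild--Serre theory used there by two classical observations.

\section{Existence and uniqueness of multi-moment maps}
\label{sec:maps}

Throughout, $\alpha$ is a closed form of degree $r\geqslant2$ on a
manifold $M$, and $G$ is a connected Lie group acting on $M$ from the
left and preserving~$\alpha$. No non-degeneracy is assumed. As $G$
preserves each component of $M$, we may work on one component at a
time, and we take $M$ to be connected.

\subsection{Lie kernels and orbit maps}

We regard $\Lambda^k\g^*$ as the space of left-invariant $k$-forms on
$G$. The exterior derivative is then $d\beta=-\beta\circ L$, where
\[
  L(\Lel X_1\wedge\dots\wedge\Lel X_k)
  =\sum_{i<j}(-1)^{i+j+1}[\Lel X_i,\Lel X_j]\wedge\Lel X_1\wedge\dots
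  \widehat{\Lel X_i}\dots\widehat{\Lel X_j}\dots\wedge\Lel X_k .
\]
Write $Z^k(\g)$ and $B^k(\g)$ for the closed and the exact elements of
$\Lambda^k\g^*$, and $b_k(\g)$ for the dimension of
$H^k(\g)=Z^k(\g)/B^k(\g)$. One calls $G$ or $\g$
\emph{$(k,\ell)$-trivial} if $b_k(\g)=0=b_\ell(\g)$. The group acts on
all these spaces through $\Ad$, commuting with $L$ and $d$, and a
superscript $G$ denotes the fixed elements.

An element $\Lel X\in\g$ generates the vector field
$X_x=\frac d{dt}\big|_{0}\exp(-t\Lel X)\cdot x$. Likewise
$\Lel p\in\Lambda^k\g$ generates a multi-vector $p$, and
$p\hook\alpha=\alpha(p\wedge\cdot)$. The opposite sign convention for
$X$ merely multiplies multi-moment maps by $(-1)^{r-1}$.

\begin{definition}[Madsen and Swann \cite{MS}]
  The \emph{Lie kernel} is
  $\Pg=\ker(L\colon\Lambda^{r-1}\g\to\Lambda^{r-2}\g)$. A
  \emph{multi-moment map} is a smooth equivariant map
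  $\nu\colon M\to\Pg^*$ such that
  \begin{equation}
    \label{eq:moment}
    d\inp{\nu}{\Lel p}=p\hook\alpha\qquad\text{for each }\Lel p\in\Pg.
  \end{equation}
\end{definition}

We need two maps, both of which appear in \cite{MS}. The annihilator
of $\ker L$ is the image of the transpose of $L$, so restriction to
$\Pg$ identifies $\Lambda^{r-1}\g^*/B^{r-1}(\g)$ with $\Pg^*$. Hence
\[
  \dP\colon\Pg^*\to B^r(\g),\qquad \dP(\beta|_{\Pg})=d\beta,
\]
is well-defined, equivariant and onto. It is an isomorphism when
$b_{r-1}(\g)=0$.

Next, let $\Psi(x)$ be the pull-back of $\alpha$ under the orbit map
$g\mapsto g\cdot x$. This form is left-invariant and closed, so we have
\[
  \Psi\colon M\to Z^r(\g),\qquad
  \inp{\Psi(x)}{\Lel q}=(-1)^r\alpha(q)_x.
\]
The map $\Psi$ is smooth. It is equivariant because $\Ad_g\Lel X$
generates $g_*X$.

\begin{definition}
  A multi-moment map $\nu$ is \emph{normalised} if $\dP\nu=\Psi$.
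\end{definition}

\subsection{Curves of orbits}

\begin{theorem}
  \label{thm:main}
  Suppose $b_{r-1}(\g)=0$.
  \begin{enumerate}
  \item There is at most one normalised multi-moment map. If also
    $b_r(\g)=0$, then there is exactly one, namely
    $\dP^{-1}\circ\Psi$.
  \item If $\nu$ is any multi-moment map, then the multi-moment maps
    are precisely the $\nu+\dP^{-1}\gamma$ with
    $\gamma\in B^r(\g)^G$. Thus $\nu$ is unique if and only if
    $B^r(\g)^G=\{0\}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $c$ be a curve in $M$ and define $F\colon\bR\times G\to M$ by
  $F(t,g)=g\cdot c(t)$. Since $G$ preserves $\alpha$, the form
  $F^*\alpha$ is invariant under left translations, so
  \[
    F^*\alpha=\Psi(c(t))+dt\wedge\eta_t,
    \qquad\text{with }\eta_t\in\Lambda^{r-1}\g^*.
  \]
  At $g=e$, the derivative of $F$ sends $\partial_t$ to $\dot c(t)$ and
  $\Lel X$ to $-X$. Therefore
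  $\eta_t(\Lel p)=(-1)^{r-1}\alpha(\dot c(t)\wedge p)
  =(p\hook\alpha)(\dot c(t))$. The $dt$-component of
  $d(F^*\alpha)=0$ reads
  \begin{equation}
    \label{eq:curve}
    \frac d{dt}\Psi(c(t))=d\eta_t=\dP(\eta_t|_{\Pg}).
  \end{equation}

  (i) As $\dP$ is injective, $\dP\nu=\Psi$ has at most one solution.
  If $b_r(\g)=0$, then $\Psi$ takes values in $B^r(\g)$, and
  $\nu=\dP^{-1}\circ\Psi$ is a smooth equivariant solution. Applying
  $\dP^{-1}$ to \eqref{eq:curve} gives
  $\frac d{dt}\nu(c(t))=\eta_t|_{\Pg}$. This is \eqref{eq:moment}
  evaluated on the arbitrary tangent vector~$\dot c(t)$.

  (ii) Two multi-moment maps have the same derivative, so they differ
  by a constant, which is fixed by $G$. Conversely, any constant fixed
  by $G$ may be added to $\nu$. These constants form the space
  $(\Pg^*)^G=\dP^{-1}(B^r(\g)^G)$.
\end{proof}

Equation~\eqref{eq:curve} also decides existence when $b_r(\g)\ne0$.

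\begin{corollary}
  \label{cor:exists}
  Suppose $b_{r-1}(\g)=0$ and fix $x\in M$. A multi-moment map exists
  if and only if the class $[\Psi(x)]\in H^r(\g)$ has a $G$-invariant
  representative.
\end{corollary}

\begin{proof}
  For any smooth $\nu\colon M\to\Pg^*$, equation~\eqref{eq:curve} and
  the injectivity of $\dP$ show that \eqref{eq:moment} holds exactly
  when $\gamma=\Psi-\dP\nu$ is constant. In that case $\gamma$
  represents $[\Psi(x)]$, and $\nu$ is equivariant exactly when
  $\gamma$ is invariant. Conversely, let $\gamma$ be an invariant
  representative. By \eqref{eq:curve} the class of $\Psi$ is constant
  on $M$, so $\nu=\dP^{-1}(\Psi-\gamma)$ is defined everywhere, and it
  is a multi-moment map by what we have just shown.
\end{proof}

\section{Examples of non-uniqueness}
\label{sec:examples}

We now study the space $B^r(\g)^G$. As $G$ is connected, Cartan's
formula $\Ld_{\Lel X}\gamma=d(\Lel X\hook\gamma)+\Lel X\hook d\gamma$
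shows that a closed form $\gamma\in\Lambda^r\g^*$ is invariant if and
only if $\Lel X\hook\gamma$ is closed for every $\Lel X\in\g$.

\begin{remark}
  \label{rem:unique}
  In several familiar cases $B^r(\g)^G=\{0\}$, and then
  Theorem~\ref{thm:main} gives both uniqueness assertions of
  \cite[Theorem~3.14]{MS} as stated there. If $r=2$ and $b_1(\g)=0$,
  then each $\Lel X\hook\gamma$ is a closed one-form and so is zero.
  If $G$ is compact, then by averaging $\gamma$ has a bi-invariant
  primitive, and bi-invariant forms are closed. If some
  $\ad_{\Lel A}$ is diagonalisable with a simple eigenvalue $0$ and
  all other eigenvalues positive, as in the graded algebras of
  \cite[Example~5.5]{MS}, then $\Lel A$ acts invertibly on
  $\Lambda^r\g^*$.
\end{remark}

For the counterexamples, fix $r\geqslant3$ and put $m=r-3$. Let $\g_r$
be the Lie algebra whose dual has a basis $e_1,\dots,e_{r+1}$ with
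\begin{gather*}
  de_1=0,\qquad de_2=e_{12},\qquad de_3=(2m-1)e_{13},\\
  de_4=2m\,e_{14}+e_{23},\qquad
  de_j=-2e_{1j}\quad(5\leqslant j\leqslant r+1),
\end{gather*}
where $e_{12}=e_1\wedge e_2$ and so on. The Jacobi identity $d^2=0$
holds because $de_{23}=2m\,e_{123}$. Write $\Lel E_i$ for the dual
basis of $\g_r$, and put $u=e_5\wedge\dots\wedge e_{r+1}$, with $u=1$
when $r=3$.

\begin{proposition}
  \label{prop:example}
  For $r\geqslant4$ one has $b_k(\g_r)=0$ for all $k\geqslant2$. For
  $r=3$ one has $b_2(\g_3)=0$. In each case the non-zero $r$-form
  $\gamma=e_{123}\wedge u$ is exact and invariant.
\end{proposition}

\begin{proof}
  The operator $\Ld_{\Lel E_1}$ is diagonal on monomials. Its
  eigenvalues, or weights, on $e_1,\dots,e_{r+1}$ are
  \[
    0,\ 1,\ 2m-1,\ 2m,\ -2,\dots,-2,
  \]
  with $-2$ occurring $m$ times. It commutes with $d$, and a closed
  form $\beta$ of weight $w\ne0$ equals $d(\Lel E_1\hook\beta)/w$. So
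  only weight zero contributes to the cohomology.

  By parity, a monomial of weight zero contains both or neither of
  $e_2$ and $e_3$. For $m\geqslant1$, it follows that the forms of
  weight zero are spanned by
  \[
    1,\quad e_1,\quad e_4\wedge u,\quad e_{23}\wedge u,\quad
    e_{14}\wedge u,\quad e_{123}\wedge u.
  \]
  For $m=0$ one must add $e_{234}$ and $e_{1234}$. Since
  \[
    d(e_4\wedge u)=e_{23}\wedge u,\qquad
    d(e_{14}\wedge u)=-e_{123}\wedge u,
  \]
  the Betti numbers are as claimed and $\gamma$ is exact.

  The contraction $\Lel E_1\hook\gamma=e_{23}\wedge u$ is closed. Every
  other non-zero $\Lel E_i\hook\gamma$ is, up to sign, a monomial
  containing $e_1$ but not $e_4$, and such monomials are closed. Thus
  $\gamma$ is invariant.
\end{proof}

\begin{corollary}
  Let $r\geqslant4$ and let $G$ be a connected group with Lie algebra
  $\g_r$. Then $G$ is $(r-1,r)$-trivial, but every action of $G$
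  preserving a closed $r$-form has infinitely many multi-moment maps.
\end{corollary}

\begin{proof}
  Combine Proposition~\ref{prop:example} with Theorem~\ref{thm:main}.
\end{proof}

This is not an effect of degeneracy. The corollary applies to the free
action of $G$ on $M=\Lambda^{r-1}T^*G$, where $\alpha$ is the
derivative of the tautological form and $v\hook\alpha\ne0$ for all
$v\ne0$.

\begin{example}
  For $r=4$ we obtain the $(3,4)$-trivial algebra
  \[
    (de_1,\dots,de_5)=(0,\ e_{12},\ e_{13},\ 2e_{14}+e_{23},\ -2e_{15}).
  \]
  The element $\Lel E_1\wedge\Lel E_4\wedge\Lel E_5$ lies in $\Pg$, so
  $e_{145}|_{\Pg}$ is non-zero. It is invariant, since
  $de_{145}=-e_{1235}=-\gamma$. If $\nu$ is a multi-moment map, then so
  is $\nu+s\,e_{145}|_{\Pg}$ for each $s\in\bR$.
\end{example}

\begin{example}
  The algebra $\g_3$ is a real form of the diamond algebra, for which
  the exactness of the invariant three-form is known, see Magnin
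  \cite[Example~2.17]{Magnin}. On $M=\Lambda^2T^*G$ the map $\Psi$
  vanishes along the zero section, so a multi-moment map exists by
  Corollary~\ref{cor:exists}. It is not unique, although
  $b_2(\g_3)=0$. Thus the second uniqueness assertion of
  \cite[Theorem~3.14]{MS} fails in degree three as well. Here
  $b_3(\g_3)=1$, and we do not decide whether $B^3(\g)^G$ vanishes for
  every $(2,3)$-trivial group.
\end{example}

\section{Structure of (3,4)-trivial algebras}
\label{sec:algebras}

It remains to describe the groups to which Theorem~\ref{thm:main}
guarantees a multi-moment map in degree four. The two ingredients
below are classical: the three-form of the Killing form, as in
Chevalley and Eilenberg \cite{CE}, and the exact sequence of Dixmier
\cite{Dixmier}. We quote only the following textbook facts, for which
see \cite{Jacobson}. A complex Lie algebra that is not solvable has a
non-zero semi-simple subalgebra, by Levi's theorem, and hence contains
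a copy of $\mathfrak{sl}(2,\bC)$. The standard diagonal generator of
$\mathfrak{sl}(2,\bC)$ has integer eigenvalues in every
finite-dimensional representation.

Note that an ideal $\lk$ of codimension one automatically contains
$[\g,\g]$. We write $H^i(\lk)^{\g}$ for the part of $H^i(\lk)$
annihilated by the natural action of~$\g$.

\begin{theorem}[Madsen and Swann {\cite[Theorem~5.3]{MS}}]
  The following are equivalent for a finite-dimensional real Lie
  algebra $\g$:
  \begin{enumerate}
  \item $b_3(\g)=0=b_4(\g)$;
  \item $\g$ is solvable, and each ideal $\lk$ of codimension one has
    $H^i(\lk)^{\g}=0$ for $i=2,3,4$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  First suppose that $\g$ is not solvable. Then $\g\otimes\bC$ contains
  non-zero elements with $[\Lel E,\Lel F]=\Lel H$,
  $[\Lel H,\Lel E]=2\Lel E$ and $[\Lel H,\Lel F]=-2\Lel F$. These
  relations give $L(\Lel E\wedge\Lel F\wedge\Lel H)=0$, so exact
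  three-forms vanish on $\Lel E\wedge\Lel F\wedge\Lel H$. The
  three-form
  $\gamma(\Lel X,\Lel Y,\Lel Z)=\tr(\ad_{[\Lel X,\Lel Y]}\ad_{\Lel Z})$
  is closed, by invariance of the Killing form and the Jacobi
  identity. It has
  $\gamma(\Lel E,\Lel F,\Lel H)=\tr(\ad_{\Lel H}^2)>0$, because the
  eigenvalues of $\ad_{\Lel H}$ are integers and include $2$. Hence
  $b_3(\g)\ne0$.

  Now let $\lk$ be an ideal of codimension one, with differential
  $d_0$. Choose $\Lel A\notin\lk$, and let $a\in\g^*$ have kernel $\lk$
  and $a(\Lel A)=1$, so that $da=0$. Extend each
  $\beta\in\Lambda^*\lk^*$ to $\g$ by requiring $\Lel A\hook\beta=0$.
  Cartan's formula gives
  \[
    d\beta=d_0\beta+a\wedge\Ld_{\Lel A}\beta,\qquad
    d(a\wedge\beta)=-a\wedge d_0\beta.
  \]
  The short exact sequence of complexes
  $0\to a\wedge\Lambda^*\lk^*\to\Lambda^*\g^*\to\Lambda^*\lk^*\to0$
  therefore yields the exact sequence
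  \[
    H^{i-1}(\lk)\xrightarrow{\ \Lel A\ }H^{i-1}(\lk)\longrightarrow
    H^i(\g)\longrightarrow H^i(\lk)\xrightarrow{\ \Lel A\ }H^i(\lk).
  \]
  As $\lk$ acts trivially on its own cohomology, the kernel of
  $\Lel A$ on $H^i(\lk)$ is $H^i(\lk)^{\g}$. The cokernel has the same
  dimension, so
  \[
    b_i(\g)=\dim H^{i-1}(\lk)^{\g}+\dim H^i(\lk)^{\g}.
  \]
  Taking $i=3,4$ shows that (i) implies (ii). It also gives the
  converse, since a non-zero solvable algebra has an ideal of
  codimension one.
\end{proof}

\end{document}
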